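\documentclass[paper=letter, fontsize=10pt,leqno]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{sectsty}
\allsectionsfont{\centering \normalfont\scshape}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{\normalfont\huge Angular momentum and stability in polygonal no-slip billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\begin{center} Abstract \end{center}
{\small
In a no-slip billiard a spinning disc trades rotational for translational velocity whenever it strikes the boundary of the table. The main theorem of Cox, Feres and Zhang on these systems asserts that periodic orbits in polygons are locally stable. We give a short proof, which also shows that the statement needs one exception. It rests on the fact that the billiard map is piecewise linear once position is replaced by angular momentum. We show that: (i) a periodic orbit is locally stable unless its return map is a nontrivial shear, in which case it is unstable; (ii) the exception never occurs for period $2$, so no polygonal no-slip billiard is ergodic; (iii) it never occurs in wedges or triangles, and in any given polygon it occurs for at most countably many values of the moment of inertia; (iv) for each moment of inertia it does occur in some polygon.
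}
\end{abstract}

\section{Introduction and main results}

No-slip billiards model a perfectly rough, perfectly elastic disc bouncing inside a planar table. They are more stable than ordinary billiards. For example, a point particle launched almost perpendicularly between two parallel walls drifts away, whereas the rough disc keeps turning back.

This boundedness was found by Broomhead and Gutkin \cite{BG}. Wojtkowski \cite{W} found linearly stable orbits in the presence of curvature, and Cox and Feres \cite{CF,CFII} classified the possible collision laws and studied wedges. Cox, Feres and Zhang \cite{CFZ} then proved that period-$2$ orbits in a wedge are locally stable and deduced that polygons are not ergodic (their Corollary 7.1 and Theorem 7.1). Their main stability result, Theorem 8.1, asserts local stability for every periodic orbit in every polygon.\footnote{Statements and numbering refer to the arXiv version of December 2016, which we have not compared with the journal version. The separate results of that paper on curved boundaries are not treated here.} For the wedge, they prove invariance of the canonical measure, compute the return map in spherical coordinates, and extract a coboundary relation from the invariant density. For general orbits they give an outline. We know of no other proof, and the later paper \cite{Galton} lists the wedge as the only case established analytically.

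This paper replaces that argument by a few lines of linear algebra. \emph{Theorem 8.1 of \cite{CFZ} is false as literally stated}, because of one degenerate case. We prove its conclusion for every periodic orbit outside that case, and prove that the conclusion fails for every orbit in it. Nothing is assumed from earlier work except the collision law, which is recalled in Section \ref{definitions}.

Section \ref{linear section} contains the one computation needed. Let $v$ be the velocity of the disc, spin included, and $L$ the angular momentum of its center about a fixed origin. A collision acts linearly on $(L,v)$, and as a result the return map near a periodic orbit is exactly
$$(L,v)\mapsto (L+b\cdot v,\ Av)$$
for a rotation $A$ and a vector $b$. In Section \ref{stability section} we read off that the orbit is locally stable if and only if $A\neq I$ or $b=0$. This is Theorem \ref{main}, and its proof is complete at that point.

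The remaining sections apply the criterion. Section \ref{period two} recovers in full the stability of period-$2$ orbits and the non-ergodicity of polygons. Section \ref{higher} shows that the unrestricted statement of \cite{CFZ} holds in wedges, strips and polygons circumscribed about a circle, and in any polygon for all but countably many moments of inertia. Section \ref{unstable section} gives an unstable orbit of period $4$.

Several ingredients have precedents. Describing a line by its direction and its moment about the origin is classical for ordinary billiards \cite{T}. The coboundary relation of \cite[Section 7]{CFZ} amounts to conservation of $L$ about the vertex of a wedge under the return map, although it is not interpreted that way there. Our inversion of $I-A^t$ plays the role of the summation used for the strip in \cite{BG}. The axis of the collision map is taken from \cite{CFZ}, and Pinto \cite{P} combines it with conservation of $L$ in flight to study circular tables. What we add is the linearity of the map in $(L,v)$ for an arbitrary polygon, and the resulting criterion and counterexample.

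\section{No-slip polygonal billiards}\label{definitions}

Let $\mathcal{B}\subset\mathbb{R}^2$ be the region available to the center of the disc. We assume it is a polygonal domain with finitely many sides. It need not be convex or bounded. The disc has unit mass, radius $R$ and moment of inertia $(\gamma R)^2$, where $0<\gamma\leq 1$. Thus $\gamma=1/\sqrt2$ for a uniform disc and $\gamma=1$ for a ring. (For $\gamma=0$ the center would move as in an ordinary billiard.) Set
$$\gamma=\tan(\beta/2),\qquad c:=\cos(\beta/2),\qquad s:=\sin(\beta/2),\qquad 0<\beta\leq \pi/2.$$
The velocity is a unit vector $v=(\bar v,\omega)\in\mathbb{R}^2\times\mathbb{R}$, where $\bar v$ is the velocity of the center and $\omega$ is $\gamma R$ times the angular velocity. We identify $\mathbb{R}^2$ with $\mathbb{R}^2\times\{0\}$, put $e:=(0,0,1)$, and write $p\wedge q:=p_1q_2-p_2q_1$ for planar vectors.

Each side of $\mathcal{B}$ has an inward unit normal $\nu$ and a unit tangent $\tau$ with $\tau\wedge\nu=1$, and lies on a line $\{q:q\cdot\nu=d\}$. In the frame $(e,\tau,\nu)$, the \emph{no-slip collision map} of that side is \cite{BG,CFZ}
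$$C=\begin{pmatrix}-\cos\beta&-\sin\beta&0\\-\sin\beta&\cos\beta&0\\0&0&-1\end{pmatrix}.$$
Equivalently, $C$ is the half-turn about a unit vector $u$:
\begin{equation}\label{halfturn}
Cv=-v+2(u\cdot v)\,u,\qquad u:=s\,e-c\,\tau.
\end{equation}

The orientation of the disc does not affect its motion. As in \cite{CFZ}, we discard it and study periodicity and stability in the \emph{reduced phase space}. This is the set of states $(q,v)$ with $q\in\partial\mathcal{B}$ not a vertex, $|v|=1$ and $v\cdot\nu>0$. The \emph{billiard map} is $T(q,v)=(\tilde q,Cv)$, where $\tilde q$ is the first boundary point on the ray $q+t\bar v$, $t>0$, and $C$ belongs to the side containing $\tilde q$. It is undefined if the ray escapes or $\tilde q$ is a vertex. The domain of $T$ is open, $T$ is continuous and injective, and the side containing $\tilde q$ is locally constant.

\begin{definition}
A state $\xi_0$ with $T^n\xi_0=\xi_0$ is \emph{locally stable} if every neighborhood $\mathcal{V}$ of $\xi_0$ contains a neighborhood of $\xi_0$ on which all the maps $T^{kn}$, $k\geq0$, are defined and take values in $\mathcal{V}$.
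\end{definition}

By continuity of $T$ along the orbit, this property is unchanged when $n$ is replaced by a multiple. We may therefore always take $n$ even.

\section{A linear form of the billiard map}\label{linear section}

Fix any origin in the plane and define
$$L(q,v):=q\wedge\bar v.$$
On a given side we have $q=x\tau+d\nu$, where $x$ is arclength, and so
\begin{equation}\label{chart}
L=x\,(v\cdot\nu)-d\,(v\cdot\tau).
\end{equation}
Since $v\cdot\nu>0$, this can be solved for $x$. Hence $(L,v)$ is a system of coordinates: it maps the states based on that side homeomorphically onto an open subset of $\mathbb{R}\times S^2$.

\begin{lemma}\label{linear}
If the next collision is with the side whose data are $d,u,C$, then
$$T:(L,v)\mapsto\big(-L+2cd\,(u\cdot v),\ Cv\big).$$
\end{lemma}
\begin{proof}
During the flight $q$ moves parallel to $\bar v$, so $L$ does not change. At the collision point $\tilde q$, Equation (\ref{halfturn}) and $\tilde q\wedge\tau=-d$ give
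\[L(\tilde q,v)+L(\tilde q,Cv)=2(u\cdot v)\ \tilde q\wedge(-c\tau)=2cd\,(u\cdot v).\qedhere\]
\end{proof}

Now let $T^n\xi_0=\xi_0$ with $n$ even, and let $d_k,u_k,C_k$ be the data of the side met at the $k$th collision. All states in a small bounded neighborhood $\mathcal{W}$ of $\xi_0$ meet the same $n$ sides in the same order. Applying the lemma $n$ times, we find that on $\mathcal{W}$
\begin{equation}\label{return}
T^n:(L,v)\mapsto(L+b\cdot v,\ Av),
\end{equation}
where
\begin{equation}\label{Ab}
A:=C_n\cdots C_1\in SO(3),\qquad b:=2c\sum_{k=1}^n(-1)^k d_k\,C_1\cdots C_{k-1}u_k.
\end{equation}
The explicit value of $b$ will be used only in Section \ref{unstable section}.

\section{Stability of periodic orbits}\label{stability section}

\begin{theorem}\label{main}
Let $\xi_0=(q_0,v_0)$ be a periodic state of a polygonal no-slip billiard, let $n$ be an even period of it (not necessarily the least), and let $A,b$ be as in (\ref{return}).
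\begin{enumerate}
\item If $A\neq I$ or $b=0$, then $\xi_0$ is locally stable. In fact, it has arbitrarily small open neighborhoods that $T^n$ maps onto themselves.
\item If $A=I$ and $b\neq0$, then $\xi_0$ is not locally stable.
\end{enumerate}
\end{theorem}
\begin{proof}
Since (\ref{return}) fixes $\xi_0$, we have $Av_0=v_0$ and $b\cdot v_0=0$.

In the first case there is a vector $z$ with $b=z-A^tz$. Indeed, if $b=0$ we take $z=0$. If $A\neq I$, then $A^t$ is a nontrivial rotation of the plane $v_0^\perp$, so $I-A^t$ is invertible on that plane, which contains $b$. Put $F:=L+z\cdot v$. On $\mathcal{W}$,
$$F\circ T^n=L+b\cdot v+z\cdot Av=L+(b+A^tz)\cdot v=F.$$
In the coordinates $(F,v)$ the return map is therefore $(F,v)\mapsto(F,Av)$, a rotation about the axis $v_0$. The sets
$$\mathcal{U}_\epsilon:=\{|F-F(\xi_0)|<\epsilon,\ |v-v_0|<\epsilon\}$$
form a basis of neighborhoods of $\xi_0$, and for small $\epsilon$ they lie in $\mathcal{W}$ and are mapped onto themselves.

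In the second case there are states $(q_0,v)$ arbitrarily close to $\xi_0$ with $b\cdot v\neq0$. As long as such a state stays in $\mathcal{W}$, each application of $T^n$ preserves $v$ and adds the same nonzero number $b\cdot v$ to $L$. Since $L$ is bounded on $\mathcal{W}$, the state eventually leaves $\mathcal{W}$.
\end{proof}

\section{Period-$2$ orbits and non-ergodicity}\label{period two}

A flight from a side with normal $\nu_k$ to a side with normal $\nu_{k+1}$ has $v\cdot\nu_k>0>v\cdot\nu_{k+1}$. Thus consecutive sides along any orbit satisfy
\begin{equation}\label{distinct}
\tau_k\neq\tau_{k+1}.
\end{equation}

\begin{corollary}\label{two}
Every period-$2$ orbit of a polygonal no-slip billiard has $A\neq I$, and so is locally stable.
\end{corollary}
\begin{proof}
We have $u_1\neq u_2$ by (\ref{distinct}), and $u_1\neq-u_2$ because $u_1\cdot e=u_2\cdot e=s>0$. So $C_1$ and $C_2$ are different involutions, and $C_2C_1\neq I$.
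\end{proof}

The \emph{canonical measure} is $(v\cdot\nu)\,dx\,d\sigma(v)$, where $\sigma$ is area on $S^2$. By (\ref{chart}) it equals $dL\,d\sigma(v)$, so its invariance is immediate from Lemma \ref{linear}.

\begin{theorem}\label{nonergodic}
The no-slip billiard in a bounded polygon has invariant open sets of arbitrarily small positive measure. In particular, it is not ergodic for the canonical measure.
\end{theorem}
\begin{proof}
Choose a vertex $p$ with inner angle less than $\pi$, and let $\tau_1,\tau_2$ be the tangents of the sides ending and starting at $p$. For small $\delta>0$ the chord from $p-\delta\tau_1$ to $p+\delta\tau_2$ lies in $\mathcal{B}$ and has direction $\tau_1+\tau_2$. Launch the disc along it with velocity proportional to
$$\tau_1+\tau_2+\gamma^{-1}(1+\tau_1\cdot\tau_2)\,e.$$
This vector is orthogonal to $u_1$ and $u_2$, so both collisions reverse it. We obtain the period-$2$ orbit of \cite{CFII}. By Corollary \ref{two} and Theorem \ref{main}, the open sets $\mathcal{U}_\epsilon\cup T\mathcal{U}_\epsilon$ are invariant for small $\epsilon$. Their measure is positive and tends to $0$ with $\epsilon$.
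\end{proof}

Taking preimages of these sets gives the same conclusion in the phase space that also records the orientation of the disc.

\section{Higher order periodic orbits}\label{higher}

We next give two general situations in which the second case of Theorem \ref{main} cannot arise.

\begin{corollary}
In a wedge, a strip, or a polygon circumscribed about a circle (in particular, any triangle or regular polygon), all periodic orbits are locally stable.
\end{corollary}
\begin{proof}
Place the origin at the vertex, on the midline, or at the center of the circle, respectively. Then $d$ is the same for all sides. By (\ref{halfturn}), a collision sends $\omega$ to $-\omega+2s\,(u\cdot v)$. Comparing with Lemma \ref{linear}, we see that $L-(d/\gamma)\,\omega$ changes sign under $T$, so it is preserved by $T^n$. If $A=I$, then $T^n$ also preserves $\omega$ on $\mathcal{W}$. It therefore preserves $L$, and $b=0$.
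\end{proof}

\begin{corollary}
Fix a polygonal domain. For all $\gamma$ outside a countable set, all periodic orbits are locally stable.
\end{corollary}
\begin{proof}
There are countably many cyclic sequences of sides satisfying (\ref{distinct}). It suffices to show that each gives $A=I$ for only finitely many $\gamma$. With $w_k:=\gamma e-\tau_k$, Equation (\ref{halfturn}) reads
$$(1+\gamma^2)\,C_k=2w_kw_k^t-(1+\gamma^2)I.$$
Hence $(1+\gamma^2)^n(\operatorname{Tr}A-3)$ is a polynomial in $\gamma$. Its value at $\gamma=\sqrt{-1}$ is
$$2^n\prod_{k=1}^n w_{k+1}^tw_k=2^n\prod_{k=1}^n(\tau_{k+1}\cdot\tau_k-1)\neq0,$$
with indices taken modulo $n$. So it has finitely many roots, and it vanishes whenever $A=I$.
\end{proof}

\section{An unstable periodic orbit}\label{unstable section}

It remains to show that the exception in Theorem \ref{main} is needed. Certain wedges and strips are known in which the velocity always repeats after four collisions \cite{CFII,ACW}. We cut a step into one of their walls.

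For the ring, $\gamma=1$, this can be checked directly from the collision law. Take the L-shaped table
$$\mathcal{B}=\big([-3,0]\times[0,1]\big)\cup\big([0,3]\times[0,2]\big).$$
The floor sends $(v_1,v_2,\omega)$ to $(-\omega,-v_2,-v_1)$, and each of the two ceilings sends it to $(\omega,-v_2,v_1)$. Start on the floor near the origin with velocity proportional to $(a,1,w)$, where $(a,w)$ is near $(-1,1)$. The disc meets the low ceiling, the floor, the high ceiling and the floor, and its velocity changes as follows:
$$(a,1,w)\mapsto(w,-1,a)\mapsto(-a,1,-w)\mapsto(-w,-1,-a)\mapsto(a,1,w).$$
The net horizontal displacement is $a+w-2a-2w=-(a+w)$. Thus the orbit with $(a,w)=(-1,1)$ is periodic, while its neighbors with $a+w\neq0$ drift away from it at a constant rate.

The same construction works for every disc, including the uniform one, if the ceilings are tilted.

\begin{proposition}\label{counterexample}
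For every $\gamma\in(0,1]$ there is a bounded polygon with a period-$4$ orbit that is not locally stable.
\end{proposition}
\begin{proof}
Define $\alpha\in[0,\pi/2)$ by $\cos\alpha=\gamma^2$, and let $t:=\tan(\alpha/2)$. The table will have a floor $[-\delta,\delta]\times\{0\}$ with normal $(0,1)$ and collision map $C$. It will have two ceilings with common normal $\nu'=(\sin\alpha,-\cos\alpha)$ and collision map $C'$, lying on the lines $q\cdot\nu'=d_\pm$, where $d_+=-1$ and $d_-=-2$. The three vectors
$$u=c\,(-1,0,\gamma),\qquad u'=c\,(\cos\alpha,\sin\alpha,\gamma),\qquad m:=(-t,1,-t/\gamma)$$
are mutually orthogonal, and the first two are the axes of $C$ and $C'$. Put $v_\pm:=m\pm u$. The planar parts $\bar v_\pm=(-t\mp c,1)$ point upward, are not parallel, and satisfy $\bar v_\pm\cdot\nu'=-1\mp c\sin\alpha<0$.

Move each point of the floor in the direction $\bar v_\pm$ until it reaches the line $q\cdot\nu'=d_\pm$. This sweeps out two trapezoids. For small $\delta$ they overlap only in a small triangle based on the floor, and their union $\mathcal{B}$ is a V-shaped heptagon.

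By orthogonality, $C'v_\pm=-v_\pm$ and $C(-v_\pm)=v_\mp$. So the disc leaving the origin with velocity $v_+/|v_+|$ runs up one arm and back, then up the other arm and back, and has period $4$. Half-turns about perpendicular axes commute, so $A=(CC')^2=I$. Since the floor has $d=0$, Equation (\ref{Ab}) gives
$$b=-2c\,(d_+u'+d_-C'Cu')=2c\,(d_--d_+)\,u'\neq0.$$
The second case of Theorem \ref{main} applies.
\end{proof}

Each flight of this orbit is retraced with the opposite spin, so the orientation of the disc is periodic as well. The example therefore does not depend on our use of the reduced phase space. It also locates the gap in the outline of \cite[Theorem 8.1]{CFZ}. There the return map is taken to act on position by $\bar x\mapsto\bar x_0+a(\varphi)(\bar x-\bar x_0)$, where $\varphi$ is a velocity coordinate. This form presupposes a fixed position $\bar x_0$, and so leaves out the translations that occur above.

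\end{document}
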